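\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\qb}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_q}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\zero}{\boldsymbol 0}
\newcommand{\eps}{\varepsilon}

\title{Kleitman's theorem over vector spaces: exact stability and a transition at $n=3d/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleitman's diameter theorem of 1966 was recently extended by Lv and Xu to families of subspaces of $\mathbb F_q^n$ of diameter at most $d$, for all $n>d$. They also introduced two stability problems: the canonical one, which excludes subfamilies of the extremal configurations, and the global one, which excludes subfamilies of all balls or double balls. Their stability theorems require $n$ to exceed $5d/2$ or more, and the global problem in even diameter was left open.

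We solve both problems, with all equality cases, for every $q$, every $d\ge4$ and every $n\ge d+2$. For $n\le 3d/2$ the optimal families are of a new kind, obtained by adding to an extremal configuration the antipode of its centre. For $n>3d/2$ and $d=2t$, a largest family lying in no ball of radius $t$ consists, up to duality, of one $(t+2)$-space and all subspaces of dimension at most $t$ within distance $d$ of it. The two problems have different answers exactly when $d$ is even and $n\ge 3d/2+2$.
\end{abstract}

\section{Introduction}

An isodiametric theorem bounds the size of a set in terms of its diameter. The model result in combinatorics concerns the Boolean cube and confirms a conjecture of Erd\H os.

\begin{theorem}[Kleitman~\cite{K}]
Let $n>d\ge0$ and $t=\lfloor d/2\rfloor$. A family of subsets of an $n$-set whose pairwise symmetric differences have size at most $d$ has at most $\sum_{i\le t}\binom ni$ members if $d$ is even, and at most $\sum_{i\le t}\binom ni+\binom{n-1}{t}$ members if $d$ is odd.
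\end{theorem}

Frankl~\cite{F} sharpened this for every $n\ge d+2$ by finding the maximum size of a family that lies in no extremal one. Wu, Li, Feng, Liu and Yu~\cite{WLFLY} classified the equality cases of his bound and obtained the next level of stability. We prove the counterpart of Frankl's theorem for subspaces, in the same range of $n$. Vector-space versions of related results include the Erd\H os--Ko--Rado theorem~\cite{FW,H}, the Hilton--Milner theorem~\cite{BBC,LLWW}, and Katona's theorem and its stability~\cite{FT,SZ}.

We use the notation of~\cite{LX}. Throughout, $q$ is a prime power, $V=\mathbb F_q^n$, $\V$ is the set of subspaces of $V$, and $\V(k)$ is the set of its $\qb nk$ subspaces of dimension $k$. Distances are measured in the metric
\[
\Delta(A,B):=\dim A+\dim B-2\dim(A\cap B),
\]
and $\B(W,t)$ is the ball with centre $W$ and radius $t$. The \emph{layers} of $\F\subseteq\V$ are the families $\F(k):=\F\cap\V(k)$. Orthogonal complementation with respect to a nondegenerate symmetric bilinear form is an isometry, and $\F^\perp$ denotes the image of $\F$.

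Put $t:=\lfloor d/2\rfloor$ and $S_k:=\sum_{i=0}^k\qb ni$. The \emph{lower canonical families} are $\mathcal L_t:=\B(\zero,t)$ if $d=2t$, and
\[
\B(\zero,t)\cup\B(X,t)=\mathcal L_t\cup\{A\in\V(t+1):X\le A\},\qquad X\in\V(1),
\]
if $d=2t+1$. These families and their orthogonal images are called \emph{canonical}. Their size is
\[
K(n,d):=\begin{cases}S_t,&d=2t,\\ S_t+\qb{n-1}{t},&d=2t+1.\end{cases}
\]
Liao, Liu and Yan~\cite{LLY} proved that $K(n,d)$ is the maximum when $n=d+1$ or $n>2d$. Lv and Xu closed the gap.

\begin{theorem}[Lv and Xu~\cite{LX}]\label{thm:LX}
If $n>d\ge2$ and $\diam(\F)\le d$, then $|\F|\le K(n,d)$. For $n\ge d+2$, only the canonical families attain this bound.
\end{theorem}

Since balls with different centres need not have the same size, Lv and Xu distinguished two stability problems. Let $\diam(\F)\le d$. We call $\F$ \emph{$A$-admissible} if it lies in no canonical family. We call it \emph{$B$-admissible} if it lies in no ball $\B(W,t)$ when $d=2t$, and in no double ball $\B(W,t)\cup\B(W',t)$ with $\Delta(W,W')=1$ when $d=2t+1$. Both properties are invariant under $\perp$, and the second implies the first. Maximizing $|\F|$ under these conditions gives the \emph{canonical} (Type~A) and \emph{global} (Type~B) problems.

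For $t\ge2$, the paper~\cite{LX} solves Type~A in even diameter when $n\ge7t+5$, and both types in odd diameter when $n\ge5t+3$. For Type~B in even diameter it proves
\begin{equation}\label{eq:old}
|\F|<S_{t-1}+(2t+1)q^2\qb{3t}{t}\qb{n}{t-1}\qquad(n\ge6t)
\end{equation}
and leaves the exact answer open. To our knowledge these are the best previous results.

We settle both problems for all $d\ge4$ and $n\ge d+2$. For small $n$ the answer is none of the families in~\cite{LX}. Given a lower canonical family $\mathcal C$, define the \emph{antipodal family}
\[
\widehat{\mathcal C}:=\{V\}\cup\{A\in\mathcal C:\dim A\ge n-d\}.
\]

\begin{theorem}\label{thm:short}
Let $d\ge4$, $d+2\le n\le 3d/2$ and $\star\in\{A,B\}$. The maximum size of a $\star$-admissible family is
\[
K(n,d)-\sum_{i=1}^{n-d-1}\qb ni .
\]
It is attained exactly by the antipodal families and their orthogonal images.
\end{theorem}

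For $X\in\V(1)$ and $U\in\V(t+2)$ with $X\le U$, and for $Y\in\V(3)$, the \emph{Hilton--Milner families} in $\V(t+1)$ are
\begin{gather*}
\{A\in\V(t+1):X\le A,\ \dim(A\cap U)\ge2\}\cup\{A\in\V(t+1):A\le U\},\\
\{A\in\V(3):\dim(A\cap Y)\ge2\}\qquad(\text{only when }t=2).
\end{gather*}
In odd diameter, they take over as soon as $n>3d/2$.

\begin{theorem}\label{thm:odd}
Let $d=2t+1\ge5$, $n\ge3t+2$ and $\star\in\{A,B\}$. The maximum size of a $\star$-admissible family is
\[
S_t+\qb{n-1}{t}-q^{t(t+1)}\qb{n-t-2}{t}+q^{t+1}.
\]
It is attained exactly by the families $\mathcal L_t\cup\mathcal H$, where $\mathcal H\subseteq\V(t+1)$ is a Hilton--Milner family, and by their orthogonal images.
\end{theorem}

Our central result is the solution of the global problem in even diameter. For $Y\in\V(t+2)$, set
\[
\R_t(Y):=\{Y\}\cup\{A\in\mathcal L_t:\Delta(A,Y)\le2t\}.
\]
Besides $Y$, this family contains all subspaces of dimension at most $t-2$, and those of dimension $t-1$ or $t$ that meet $Y$ nontrivially.

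\begin{theorem}\label{thm:B}
Let $d=2t\ge4$ and $n\ge3t+1$. The maximum size of a $B$-admissible family is
\[
T(n,t):=S_t-q^{t(t+2)}\qb{n-t-2}{t}-q^{(t-1)(t+2)}\qb{n-t-2}{t-1}+1.
\]
It is attained exactly by the families $\R_t(Y)$ and $\R_t(Y)^\perp$ with $Y\in\V(t+2)$.
\end{theorem}

The family $\R_t(Y)$ is the $q$-analogue of the set system $\R(n,2t)$ of~\cite{WLFLY}. In the cube that system ties with Frankl's example, which is built on a $(t+1)$-set. Over $\mathbb F_q$ the tie is broken. Theorem~\ref{thm:B} also shows that the coefficient $(2t+1)q^2\qb{3t}{t}$ in~\eqref{eq:old} can be replaced by $q^3/(q-1)$.

\begin{theorem}\label{thm:A}
Let $d=2t\ge4$. If $n=3t+1$, then the largest $A$-admissible families are those of Theorem~\ref{thm:B}. If $n\ge3t+2$, then the maximum size of an $A$-admissible family is
\[
S_{t-1}+\qb{n-1}{t-1}+\qb{n-1}{t},
\]
attained exactly by the families $\B(X,t)$ and $\B(X,t)^\perp$ with $X\in\V(1)$.
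\end{theorem}

Up to $\perp$, the optimal families are therefore as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
Diameter&Dimension&Type A&Type B\\
\midrule
any $d\ge4$&$d+2\le n\le3d/2$&$\widehat{\mathcal C}$&$\widehat{\mathcal C}$\\
$d=2t+1$&$n\ge3t+2$&$\mathcal L_t\cup\mathcal H$&$\mathcal L_t\cup\mathcal H$\\
$d=2t$&$n=3t+1$&$\R_t(Y)$&$\R_t(Y)$\\
$d=2t$&$n\ge3t+2$&$\B(X,t)$&$\R_t(Y)$\\
\bottomrule
\end{tabular}
\end{center}
All these families are smaller than $K(n,d)$. Thus, for $d\ge4$ and $n\ge d+2$, our results imply Theorem~\ref{thm:LX} and add to it the second largest maximal families. They lower both thresholds $7t+5$ and $5t+3$ to $3t+2$, which is best possible. They also show that the parity split discovered in~\cite{LX} begins exactly at $n=3t+2$. As in~\cite{LX}, we do not treat stability for $d\le3$ or $n=d+1$.

The decomposition into intersecting layers and the pairing of complementary layers come from~\cite{LLY,LX}. The idea of shrinking a trivial layer by means of a member outside the associated ball appears in the proof of~\eqref{eq:old}. Our main addition is Lemma~\ref{lem:obstacle}, which quantifies this effect, including a gain from parity, precisely enough to cover every $q$ and $n$.

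Section~\ref{sec:tools} contains the tools. Theorems~\ref{thm:short} and~\ref{thm:odd} are proved in Sections~\ref{sec:short} and~\ref{sec:odd}. Section~\ref{sec:B} proves Theorem~\ref{thm:B}, from which Theorem~\ref{thm:A} is deduced in Section~\ref{sec:A}.

\section{Tools}\label{sec:tools}

From now on $t\ge2$, and
\[
r:=n-d\ge2,\qquad N:=\qb nt,\qquad [a]:=\frac{q^a-1}{q-1},\qquad \kappa:=\frac q{q-1}\le2,\qquad \varphi_j:=\prod_{i=1}^j(1-q^{-i}).
\]
Two subspaces \emph{meet} if their intersection is nonzero.

\subsection{Gaussian coefficients}

We have $\varphi_1=1/\kappa$, $\varphi_2\ge\frac38$, $\varphi_3\ge\frac{21}{64}$, and $\varphi_j\ge\frac{21}{64}\cdot\frac78>\frac27$ for all $j$. For $1\le j\le a<b$, the product formula gives
\begin{equation}\label{eq:gauss}
q^{j(a-j)}\le\qb aj<\frac{q^{j(a-j)}}{\varphi_j},\qquad \qb aj<q^{-j(b-a)}\qb bj,
\end{equation}
and the first inequality is strict if $j<a$. In particular $[a]<\kappa q^{a-1}$ and $[a]/[b]<q^{a-b}$. We use these estimates freely. For $1\le k\le t-1$ we have $\qb nk/\qb n{k-1}>q^{n-2k+1}\ge32$, so
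\begin{equation}\label{eq:S}
S_{k-1}<\frac1{31}\qb nk,\qquad S_k<\frac{32}{31}\qb nk<4q^{k(n-k)}.
\end{equation}

\subsection{Intersecting layers and complementary layers}

A family is \emph{$s$-intersecting} if any two members intersect in dimension at least $s$. It is \emph{trivial}, with \emph{centre} $W$, if some $s$-space $W$ lies in all its members.

\begin{theorem}[\cite{FW,H,Ta}]\label{thm:ekr}
Let $1\le s<k$ and $n\ge2k$. An $s$-intersecting family in $\V(k)$ has at most $\qb{n-s}{k-s}$ members. If $n>2k$, only trivial families attain this bound.
\end{theorem}

If $\diam(\F)\le d$, then $\F(t+s)$ is $s$-intersecting. Applying Theorem~\ref{thm:ekr} to $\F$ and $\F^\perp$ gives
\begin{equation}\label{eq:ekr}
|\F(t+s)|,\ |\F(n-t-s)|\le\qb{n-s}{t}<q^{-st}N\qquad(s\ge1,\ t+s\le n/2).
\end{equation}

The largest nontrivial families were determined in a sequence of papers including~\cite{BBC,CLWZ,WXZ}. The complete statement is \cite[Theorem~1.2]{LLWW}, which settled the last case $q=2$, $n=2k+1$, $s\ge2$. We need the following form; for the simplification of the bound in (1), see \cite[Lemma~2.7]{CLWZ}.

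\begin{theorem}[\cite{BBC,CLWZ,LLWW,WXZ}]\label{thm:hm}
Let $s\ge1$, $t\ge2$ and $n\ge2(t+s)+1$. Let $\mathcal A\subseteq\V(t+s)$ be a nontrivial $s$-intersecting family.
\begin{enumerate}
\item[\textup{(1)}] We have $|\mathcal A|\le\max\{[t+1],[s+2]\}\qb{n-s-1}{t-1}$.
\item[\textup{(2)}] If $s=1$, then $|\mathcal A|\le\qb{n-1}{t}-q^{t(t+1)}\qb{n-t-2}{t}+q^{t+1}$, with equality exactly for the Hilton--Milner families.
\end{enumerate}
\end{theorem}

For $k<n/2$, joining complementary subspaces defines a regular bipartite graph between $\V(k)$ and $\V(n-k)$. This graph has a perfect matching, and matched subspaces are at distance $n>d$. Hence, as in~\cite{LX}, every family of diameter at most $d$ satisfies
\begin{equation}\label{eq:pair}
|\F(k)|+|\F(n-k)|\le\qb nk .
\end{equation}
We also use a special case of a theorem of Wang and Zhang.

\begin{theorem}[\cite{WZ}]\label{thm:WZ}
Let $1\le j<k<n-k$ and $Z\in\V(n-k)$. Suppose that $\mathcal A\subseteq\V(k)$ and $\mathcal A'\subseteq\V(n-k)$ are nonempty and that $\dim(A\cap A')\ge j$ for all $A\in\mathcal A$, $A'\in\mathcal A'$. Then
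\[
|\mathcal A|+|\mathcal A'|\le1+|\{A\in\V(k):\dim(A\cap Z)\ge j\}|.
\]
\end{theorem}

\subsection{The effect of one member on a layer}

\begin{lemma}\label{lem:prop}
Fix a $z$-subspace $Z$ of $\mathbb F_q^\nu$ and an integer $j\ge1$. Let $p$ be the proportion of $k$-subspaces $A$ with $\dim(A\cap Z)\ge j$. Then
\begin{equation}\label{eq:union}
p\le\qb kj q^{-j(\nu-z)}.
\end{equation}
If $j':=\nu-k-z+j$ and $1\le i\le\min\{j,j'\}$, then $p<q^{-i(j+j'-i)}/\varphi_i$.
\end{lemma}

\begin{proof}
We may assume $p>0$. A union bound over the $j$-subspaces of $Z$ gives $p\le\qb zj\qb kj/\qb\nu j$, which implies~\eqref{eq:union}. By~\eqref{eq:gauss}, $p<q^{-jj'}/\varphi_j$. The condition on $A$ is equivalent to $\dim(A^\perp\cap Z^\perp)\ge j'$, so likewise $p<q^{-jj'}/\varphi_{j'}$. This proves the last assertion for $i=\min\{j,j'\}$. For $i<\min\{j,j'\}$, the bound for $i+1$ divided by the bound for $i$ is $q^{-(j+j'-2i-1)}/(1-q^{-i-1})<1$.
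\end{proof}

\begin{lemma}\label{lem:obstacle}
Let $\diam(\F)\le d$ and $Z\in\F(z)$. Let $W\in\V(s)$, where $0\le s\le k$, lie in every member of $\F(k)$. Put
\[
a:=s-\dim(Z\cap W),\qquad j:=\Bigl\lceil\frac{k+z-d}2\Bigr\rceil-s+a,\qquad j':=\Bigl\lceil\frac{n+r-k-z}2\Bigr\rceil,
\]
and let $\eps\in\{0,1\}$ be the parity of $k+z-d$, so that $j+j'=r-s+a+\eps$. Write $\overline Z:=(Z+W)/W$.
\begin{enumerate}
\item[\textup{(1)}] Every $A\in\F(k)$ satisfies $\dim\bigl((A/W)\cap\overline Z\bigr)\ge j$.
\item[\textup{(2)}] If $1\le i\le\min\{j,j'\}$, then $|\F(k)|<\varphi_i^{-1}q^{-i(j+j'-i)}\qb{n-s}{k-s}$.
\item[\textup{(3)}] We have $\dim\overline Z+a=\Delta(Z,W)$. If $d=2t$ and $k=t+s$, then $j=\lceil(\Delta(Z,W)-t)/2\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diameter condition gives $\dim(A\cap Z)\ge\lceil(k+z-d)/2\rceil$. By the modular law, $A\cap(Z+W)=(A\cap Z)+W$, and this space has dimension $\dim(A\cap Z)+a$. This proves (1). Since $\dim\overline Z=z-s+a$, we have $(n-s)-(k-s)-\dim\overline Z+j=j'$, so (2) is Lemma~\ref{lem:prop} in $V/W$. Part (3) follows from $\Delta(Z,W)=z-s+2a$.
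\end{proof}

When no centre is mentioned, the lemma is applied with $W=\zero$.

\section{The antipodal range: Proof of Theorem~\ref{thm:short}}\label{sec:short}

Write $K:=K(n,d)$ and $h:=d-t$. The condition $n\le3d/2$ means $r\le t$, and the value in Theorem~\ref{thm:short} is $K-S_{r-1}+1$. We first show that a large family avoids an interval of dimensions. This step is shared with Theorem~\ref{thm:odd}, and refines the treatment of middle layers in \cite[Section~3]{LX}.

\begin{lemma}\label{lem:gap}
Suppose that $\diam(\F)\le d$, that $|\F(t)|\ge|\F(n-t)|$, and that $\F$ has a member $Z$ of dimension $z$ with $h<z<n+r-t$. If $r\le t$, then $|\F|<K-S_{r-1}+1$. If $r>t$ and $d$ is odd, then $|\F|<S_t$.
\end{lemma}

\begin{proof}
Put $P:=|\F(t)|+|\F(n-t)|$ and $I:=\sum_{t<k<n-t}|\F(k)|$. By~\eqref{eq:pair},
\[
|\F|\le S_{t-1}+P+I.
\]
The assumption on $z$ says that $j,j'\ge1$ in Lemma~\ref{lem:obstacle} with $k=t$. Note also that $\F(n-t)\ne\varnothing$ implies $\F(t)\neq\varnothing$.

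\paragraph{Case 1: $r=2$.}
If $\F(n-t)\ne\varnothing$, Theorem~\ref{thm:WZ} with $j=1$ gives $P\le N-q^{t(n-t)}+1<(1-\varphi_t)N+1$. Otherwise $z=n-t\pm1$, so $\eps=1$, and Lemma~\ref{lem:obstacle} gives $P<\kappa q^{-2}N\le N/2$. The sum $I$ has one term if $d$ is even and two if $d$ is odd. Each is at most $\qb{n-1}t$, so $I<2^{-t}N+K-S_t$. As $\min\{\varphi_t,\frac12\}-2^{-t}\ge\frac18$, we obtain $|\F|<K-N/8+1$. Finally $n\ge6$ gives $N\ge\qb n2>10[n]>8S_1$, as required.

\paragraph{Case 2: $r\ge3$.}
By~\eqref{eq:ekr}, $I<2N/(q^t-1)$. If $\F(n-t)\ne\varnothing$, apply Lemma~\ref{lem:obstacle} to each of $\F(t)$ and $\F(n-t)$, using a member of the other. Here $j=j'=\lceil r/2\rceil\ge2$, so $P<2q^{-4}N/\varphi_2\le N/3$. If $\F(n-t)=\varnothing$, using $Z$ gives $P<\kappa q^{1-r}N\le2^{2-r}N$.

Suppose $t\ge3$. Then $P+I<(\frac12+\frac27)N$, while $S_{t-1}<\frac{32}{31}q^{-(n-2t+1)}N<N/15$. Thus $|\F|<N$, which implies both assertions.

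Suppose $t=2$. Then $r>t$, so only $d=5$ is relevant, and it suffices to show $P+I<N$. For $r\ge4$ we have $P<N/3$ and $I<2N/3$. For $r=3$ we have $n=8$ and $I<(\frac14+\frac1{16}+\frac14)N$, so it is enough to check $P\le3N/8$ when $\F(6)=\varnothing$. If $z\le5$, all members of $\F(2)$ meet $Z$, and~\eqref{eq:union} gives $P\le(q+1)q^{-3}N\le3N/8$. If $z=7$, they lie in $Z$ and $P<N/4$. If $z=8$, then $P=0$.
\end{proof}

Now let $r\le t$. An antipodal family has size $K-S_{r-1}+1$, and its diameter is at most $d$ because $\Delta(A,V)=n-\dim A$. It contains $V$ and all of $\V(t)$. If it were not $B$-admissible, it would lie in $\B(W,t+1)$ for some $W$ with $\Delta(V,W)\le t$. But there is then a $t$-space $A$ with $A+W=V$, and $\Delta(A,W)\ge n-t\ge t+2$. So antipodal families are $B$-admissible.

It remains to show that an $A$-admissible family with $|\F|\ge K-S_{r-1}+1$ is antipodal up to $\perp$. We may assume $|\F(t)|\ge|\F(n-t)|$. By Lemma~\ref{lem:gap}, $\F=\F_0\cup\mathcal G$, where the members of $\F_0$ have dimension at most $h$ and those of $\mathcal G$ have codimension at most $t-r$. By~\eqref{eq:ekr}, each layer of $\F_0$ is at most as large as the corresponding layer of a lower canonical family.

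\paragraph{Case 1: $\mathcal G=\varnothing$.}
Admissibility forces $d$ to be odd and $\F(t+1)$ to be nontrivial. Since $n-t-2=t+r-1>t$, we have $\qb{n-t-2}t\ge q^{t(r-1)}+1$. Theorem~\ref{thm:hm}(2) therefore gives $|\F|<K-q^{t(t+r)}$. On the other hand,
\[
t(t+r)-(r-1)(2t+2)=(t-r)(t+2)+2\ge2,
\]
so~\eqref{eq:S} gives $S_{r-1}<4q^{(r-1)(2t+2)}\le q^{t(t+r)}$. Thus $|\F|<K-S_{r-1}$, a contradiction.

\paragraph{Case 2: $\mathcal G$ contains a proper subspace of $V$.}
Choose $Z\in\mathcal G$ of maximum codimension $c\ge1$, and put $k:=c+r-1\le t-1$. In Lemma~\ref{lem:obstacle} we have $j=r$ and $j'=1$, so $|\F(k)|<\kappa q^{-r}\qb nk\le\frac12\qb nk$. Both $c$ and $r-1$ are at most $k-1$, so $S_c+S_{r-1}<\frac12\qb nk$ by~\eqref{eq:S}. Hence
\[
|\F|<K-\frac12\qb nk+S_c<K-S_{r-1},
\]
again a contradiction.

\paragraph{Case 3: $\mathcal G=\{V\}$.}
All members have dimension at least $r$, so $|\F|\le K-S_{r-1}+1$. Equality requires $\F(k)=\V(k)$ for $r\le k\le t$ and, for odd $d$, also $|\F(t+1)|=\qb{n-1}t$. In the latter case $n>2(t+1)$, so by Theorem~\ref{thm:ekr} this layer consists of all $(t+1)$-spaces through a $1$-space. Hence $\F$ is antipodal. \qed

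\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

Here $r>t$, so $n+r-t>n$. Let $\F$ be $A$-admissible with $|\F|\ge S_t$, and assume $|\F(t)|\ge|\F(n-t)|$. By Lemma~\ref{lem:gap}, no member has dimension above $t+1$. From here the argument is that of~\cite{LX}. The layer $\F(t+1)$ is nontrivial by admissibility, so Theorem~\ref{thm:hm}(2) gives the bound, and equality forces $\F=\mathcal L_t\cup\mathcal H$.

Conversely, $\mathcal L_t\cup\mathcal H$ has the stated size and diameter at most $2t+1$. Suppose that it lies in $\B(W,t)\cup\B(W',t)$, where $W$ is a hyperplane of $W'$. Since it contains $\zero$, we have $\dim W\le t$. A $t$-space that does not meet $W'$ is at distance at least $t+\dim W$ from both centres, so $W=\zero$. Then all members of $\mathcal H$ contain the $1$-space $W'$, which is false. Hence the family is $B$-admissible. \qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

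In this section $d=2t$ and $r\ge t+1$. Put
\[
T:=T(n,t),\qquad u:=\qb{n-1}{t-1},\qquad E:=q^{-r}N.
\]
Exactly $q^{k(t+2)}\qb{n-t-2}k$ subspaces of dimension $k$ do not meet $Y\in\V(t+2)$, so $|\R_t(Y)|=T$. By definition, $\R_t(Y)$ has diameter at most $2t$. Suppose that it lies in $\B(W,t)$. As it contains $\zero$ and $Y$, we have $2\le\dim W\le t$. Extend a $1$-subspace of $Y$ outside $W$ to a $t$-space $A$ with $A\cap W=\zero$. Then $A\in\R_t(Y)$ and $\Delta(A,W)>t$, a contradiction. So $\R_t(Y)$ is $B$-admissible.

\begin{lemma}\label{lem:T}
If $t\ge3$, then $T>S_{t-2}+(q+1)E$. If $t=2$, then $T>(q^3+q^2+q)u$.
\end{lemma}

\begin{proof}
Let $t\ge3$, and let $X$ be a $1$-subspace of $Y$. By~\eqref{eq:union}, the proportion of $(t-1)$-subspaces of $V/X$ meeting $Y/X$ is at most $[t-1]q^{1-2t}\le(q+1)q^{-5}$. Hence at least $(1-(q+1)q^{-5})[t+2]u$ subspaces of dimension $t$ intersect $Y$ in exactly a $1$-space. Since $u=N[t]/[n]$,
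\[
\frac{[t+2]u}{E}>(1-q^{-t-2})[t]q^{2-t}\ge(1-q^{-5})(q+1+q^{-1}).
\]
Thus $(T-S_{t-2})/E>(1-(q+2)q^{-5})(q+1+q^{-1})>q+1$, because $(q+2)(q+1+q^{-1})<q^4$.

For $t=2$, the number of $2$-spaces meeting $Y$ is $[4]u-q\qb42$. Therefore
\[
T=[4]u-q\qb42+[4]+2=[4]u-(q^5+q^4+q^3)+3>([4]-1)u,
\]
since $u\ge[6]$.
\end{proof}

From now on, $\F$ is $B$-admissible and $|\F|\ge T$. These assumptions also hold for $\F^\perp$, so each claim below applies to both families. Let $m$ and $M$ be the least and greatest dimensions of members of $\F$. Admissibility gives $M\ge t+1$. It suffices to show that $\F$ or $\F^\perp$ has exactly one member of dimension above $t$, and that this member $Y$ has dimension $t+2$. Indeed, that family then lies in $\R_t(Y)$, and so equals it. When bounding a layer from above, we tacitly assume that it is nonempty.

\subsection{Diameter at least six}

Let $t\ge3$, $Q:=q^{t-1}$ and $x_k:=|\F(k)|/E$. By~\eqref{eq:pair} and Lemma~\ref{lem:T},
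\begin{equation}\label{eq:big}
\sum_{k=t-1}^{n-t+1}x_k>q+1\ge3.
\end{equation}
From~\eqref{eq:gauss} we get, for $s\ge1$,
\begin{equation}\label{eq:units}
\qb n{t-1}<\frac Eq,\qquad u<q^{-t}E,\qquad \qb{n-2}{t-2}<q^{-2t-r}E,\qquad \qb{n-s}t<q^{r-st}E.
\end{equation}

Let $1\le s<r/2$. If $\F(t+s)$ is nontrivial, then Theorem~\ref{thm:hm}(1) and $\qb{n-s-1}{t-1}<Q^{-s}u$ give
\begin{equation}\label{eq:nontriv}
x_{t+s}<\kappa\max\{1,q^{s+1-t}\}Q^{-s}.
\end{equation}
If $\F(t+s)$ is trivial with centre $W$, then admissibility provides some $Z\in\F\setminus\B(W,t)$. For every such $Z$, Lemma~\ref{lem:obstacle}(3) shows that $j\ge1$. In the notation of that lemma, part (2) with $i=1$ yields
\begin{equation}\label{eq:triv}
x_{t+s}<\kappa q^{1-a-\eps}Q^{-s},\qquad\text{provided that } z+t+s<n+r.
\end{equation}

\begin{claim}\label{cl:one}
We have $x_{t+1}<2^{3-t}$. Moreover, $x_{t+1}<2^{2-t}$ in each of the following situations:
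\begin{enumerate}
\item[\textup{(a)}] $M\le t+2$;
\item[\textup{(b)}] $\F(z)\ne\varnothing$ for some $z\equiv t\pmod 2$ with $t+2\le z<n$;
\item[\textup{(c)}] $r\ge5$ and $\F(n-t-1)\ne\varnothing$.
\end{enumerate}
\end{claim}

\begin{poc}
Note that $\kappa/Q\le2^{2-t}$ and $\kappa q/Q\le2^{3-t}$. By~\eqref{eq:nontriv}, we may assume that $\F(t+1)$ is trivial, with centre $X$. The proviso in~\eqref{eq:triv} fails only if $r=t+1$ and $Z=V$. Suppose that $r=t+1$ and that $V$ is the only member outside $\B(X,t)$. Then all other members have dimension exactly $t+1$, and the sum in~\eqref{eq:big} is $x_{t+1}<q$, a contradiction. So~\eqref{eq:triv} applies to some $Z$ and gives the first bound.

The second bound follows whenever $a+\eps\ge1$. If $a=\eps=0$, then $z-1=\Delta(Z,X)>t$ and $z\equiv t+1\pmod2$, so $z\ge t+3$. This settles (a). In (b), a member of $\F(z)$ lies outside $\B(X,t)$ and has $\eps=1$. In (c), a member of $\F(n-t-1)$ has $j'=\lceil r/2\rceil$ and $j\ge\lceil r/2\rceil-1\ge2$. Lemma~\ref{lem:obstacle}(2) with $i=2$ then gives
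\[
x_{t+1}<\tfrac83\,q^{\,r-t-4\lceil r/2\rceil+6}\le\tfrac83\,q^{-t}<2^{2-t}.\qedhere
\]
\end{poc}

\begin{claim}\label{cl:core}
For $2\le s\le r/2$ we have $x_{t+s}<2^{-s}$, unless $(t,r)=(3,5)$ and $V\in\F$. In all cases, $\sum_{k=t+2}^{n-t-2}x_k<1$.
\end{claim}

\begin{poc}
By~\eqref{eq:ekr}, $x_{t+s}<q^{r-st}$, which suffices if $s=r/2$. Let $s<r/2$. The right-hand sides of~\eqref{eq:nontriv} and~\eqref{eq:triv} are at most $q^{-s-1}$ and $q^{2-2s}$ respectively, so we are done unless the proviso in~\eqref{eq:triv} fails. In that case $r\le t+s$, and $x_{t+s}<q^{t+s-st}$. This is at most $q^{-s}$ unless $(t,s)=(3,2)$, which forces $r=5$ and $Z=V$.

Summing over $s$ for $\F$ and $\F^\perp$ proves the second assertion when $(t,r)\ne(3,5)$. For $(t,r)=(3,5)$ the sum has two terms, each less than $1/q$ by~\eqref{eq:ekr}.
\end{poc}

\begin{claim}\label{cl:low}
If $M\ge t+2$, then $x_{t-1}<2^{1-r}$. If $\F(z)\ne\varnothing$ for some $z\ge t+3$, then $x_t<q$; in this case we also have $x_t\le\frac78$ if $r\ge t+2$, and $x_t\le\frac7{16}$ if $t=3$ and $z$ is even.
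\end{claim}

\begin{poc}
For $k=t-1$ and $Z\in\F(M)$, Lemma~\ref{lem:obstacle} has $j,j'\ge1$, so $x_{t-1}<\kappa q^{1-r}/q\le2^{1-r}$.

For $k=t$ and $Z\in\F(z)$, we have $2\le j\le t$ and $j'=r+\eps-j\ge1$. If $j'=1$, then $r=t+1$, $\eps=0$ and $j=t$. So $z=3t=n-1$, all members of $\F(t)$ lie in $Z$, and $x_t\le\qb{n-1}t/E<q$. Neither of the two additional hypotheses holds in this situation.

Now let $j'\ge2$. If $t\ge4$, then Lemma~\ref{lem:obstacle}(2) with $i=2$ gives $x_t<\frac83q^{4-r}$. This is at most $\frac43$, and at most $\frac23$ if $r\ge t+2$. If $t=3$, then $\qb3j\le\frac74q^{j(3-j)}$, so~\eqref{eq:union} gives
\[
x_3\le\tfrac74q^{r-jj'}\le\tfrac74q^{4-r-2\eps}.
\]
Since $\eps=1$ for even $z$, all three bounds follow.
\end{poc}

Up to replacing $\F$ by $\F^\perp$, one of the following cases occurs.

\paragraph{Case 1: $M\le t+2$.}
The sum in~\eqref{eq:big} is $x_{t-1}+x_t+x_{t+1}+x_{t+2}$. We have $x_{t-1}+x_{t+2}<\frac12$. This follows from~\eqref{eq:units} if $M=t+1$, and from Claims~\ref{cl:core} and~\ref{cl:low} if $M=t+2$.

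If $\F(t+1)\ne\varnothing$, then all members of $\F(t)$ meet a fixed $(t+1)$-space, so $x_t\le[t+1]u/E<\kappa\le2$. As $x_{t+1}<\frac12$ by Claim~\ref{cl:one}(a), this contradicts~\eqref{eq:big}. Hence $\F(t+1)=\varnothing$.

Suppose that $Y_1,Y_2\in\F(t+2)$ are distinct, and let $i:=\dim(Y_1\cap Y_2)$. A member of $\F(t)$ either meets $Y_1\cap Y_2$, or contains a $1$-subspace of each of $Y_1,Y_2$ outside $Y_1\cap Y_2$. Thus
\[
|\F(t)|\le[i]u+([t+2]-[i])^2\qb{n-2}{t-2}.
\]
By~\eqref{eq:units}, $x_t<\kappa+q^{2-r}\le\frac94$ if $i=t+1$, and $x_t<\kappa/q+\kappa^2q^{2-r}\le2$ if $i\le t$. Both contradict~\eqref{eq:big}. So $|\F(t+2)|=1$, as desired.

\paragraph{Case 2: $M\ge t+3$, $m\le n-t-3$ and $r\ge5$.}
Claim~\ref{cl:low} gives $x_{t-1}+x_{n-t+1}<\frac18$. Claim~\ref{cl:one} gives $x_{t+1}+x_{n-t-1}<2^{3-t}$, where we use (c) if both terms are nonzero. If $x_t$ and $x_{n-t}$ are both nonzero, then Lemma~\ref{lem:obstacle}(2) with $j=j'=\lceil r/2\rceil$ and $i=3$ bounds each of them by
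\[
\tfrac{64}{21}\,q^{\,r-6\lceil r/2\rceil+9}\le\tfrac8{21}.
\]
Together with Claim~\ref{cl:low}, this shows that $x_t+x_{n-t}<q$, and that $x_t+x_{n-t}\le\frac78$ if $r\ge t+2$.

If $r\ge t+2$, then by Claim~\ref{cl:core} the sum in~\eqref{eq:big} is less than $\frac18+\frac78+1+1=3$. If $r=t+1$, then $t\ge4$, and~\eqref{eq:ekr} gives
\[
\sum_{k=t+2}^{n-t-2}x_k<\frac{2q^{1-t}}{1-q^{-t}}\le\frac4{15}.
\]
The sum in~\eqref{eq:big} is then less than $\frac18+q+\frac12+\frac4{15}<q+1$. So this case is impossible.

\paragraph{Case 3: $M\ge t+3$, $m\le n-t-3$ and $r=4$.}
Here $t=3$ and $n=10$. Claims~\ref{cl:core} and~\ref{cl:low} give $x_2+x_5+x_8<\frac12$, so
\[
\sigma:=x_3+x_4+x_6+x_7>q+\tfrac12\ge\tfrac52.
\]
Claim~\ref{cl:one} gives $x_4,x_6<1$. Also $x_3+x_7<q$. Indeed, if one term vanishes this is Claim~\ref{cl:low}. Otherwise Theorem~\ref{thm:WZ} with $j=2$ and~\eqref{eq:union} give
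\[
|\F(3)|+|\F(7)|\le1+[3]q^{-6}N\le1+\tfrac74E<2E.
\]
It follows that $x_4+x_6>\frac12$.

Suppose that one of $x_4,x_6$ vanishes, say $x_6$. Then $x_4>\frac12$, so $M$ is even by Claim~\ref{cl:one}(b). Moreover $\F^\perp(6)\ne\varnothing$. Claim~\ref{cl:low} gives $x_3,x_7\le\frac7{16}$, and so $\sigma<2$.

Suppose that neither vanishes. Again $x_3,x_7\le\frac7{16}$, so $x_4+x_6>\frac{13}8$, and both $x_4$ and $x_6$ exceed $\frac12$. Claim~\ref{cl:one}(b), applied to $\F$ and $\F^\perp$, forces $x_7=x_3=0$, and so $\sigma<2$. This case is therefore impossible too, and Theorem~\ref{thm:B} holds for $t\ge3$.

\subsection{Diameter four}

Let $t=2$, so that $n\ge7$, $u=[n-1]\ge[6]$, and
\begin{equation}\label{eq:big2}
|\F|>(q^3+q^2+q)u.
\end{equation}
The bound for nontrivial layers no longer decays with $s$. Instead we use the fact that two members whose dimensions differ by at least three must be nested. Since $[5]/[2]=q^3+q+\frac1{q+1}$, we have
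\begin{equation}\label{eq:six}
\qb62+2<(q^3+q+1)u.
\end{equation}
Put $b(\nu):=[3][\nu-1]+q^6$. Let $\beta:=2q+q^{-1}$ if $n=7$, and $\beta:=q+2$ if $n\ge8$. Then
\begin{equation}\label{eq:beta}
b(n-1)<\beta u.
\end{equation}
To see this, use $[n-2]=(u-1)/q$, together with $q^6=(q-1)u+1$ if $n=7$, and $q^6\le(q-1)[n-2]+1$ if $n\ge8$.

\begin{claim}\label{cl:lines}
Let $\nu\ge6$, and let $\mathcal A$ consist of more than $b(\nu)$ two-dimensional subspaces of $\mathbb F_q^\nu$. Then no subspace of dimension at most $3$, and at most one of dimension $4$, meets all members of $\mathcal A$. Moreover, the span of $\mathcal A$ has dimension at least $6$.
\end{claim}

\begin{poc}
At most $[3][\nu-1]$ two-dimensional subspaces meet a given $3$-space, and a $5$-space contains $(q^2+1)[5]<b(\nu)$ of them. If two distinct $4$-spaces have $y\le[3]$ common $1$-subspaces, then at most $y[\nu-1]+([4]-y)^2$ two-dimensional subspaces meet both. This expression is convex in $y$. It equals $b(\nu)$ at $y=[3]$, and $[4]^2=[3][5]+q^3<b(\nu)$ at $y=0$.
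\end{poc}

\begin{claim}\label{cl:four}
Let $3\le k\le n-3$. Then $|\F(k)|<\beta u$ if $k\ne n/2$, and $|\F(k)|<(q^2+\frac43)u$ if $k=n/2$.
\end{claim}

\begin{poc}
By duality, assume $k\le n/2$. If $k=n/2$, then~\eqref{eq:ekr} gives
\[
|\F(k)|\le\qb{k+2}2<\frac{q^4}{q^2-1}\,u\le\Bigl(q^2+\frac43\Bigr)u.
\]
Let $k<n/2$ and $\nu:=n-k+2$. A nontrivial layer $\F(k)$ has at most $[k][\nu-1]$ members by Theorem~\ref{thm:hm}(1). If the layer is trivial with centre $W$, regard it as a family of $2$-subspaces of the $\nu$-space $V/W$. By Lemma~\ref{lem:obstacle}(1) and (3), each $Z\in\F\setminus\B(W,2)$ is of one of two kinds:
\begin{enumerate}
\item[(i)] $\dim\overline Z+a\le4$, and $\overline Z$ meets all these $2$-subspaces;
\item[(ii)] $\dim\overline Z+a\le6$, and $\overline Z$ contains all of them.
\end{enumerate}
Such a $Z$ exists, so $|\F(k)|\le[4][\nu-1]$ or $|\F(k)|\le\qb62\le[4][6]$, respectively. If $k\ge4$, then $\nu\ge7$, and in all cases
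\[
|\F(k)|\le[k][n-k+1]<\kappa qu\le(q+2)u.
\]

Finally let $k=3$. By~\eqref{eq:beta}, it suffices to rule out $|\F(3)|>b(n-1)$. In that event the layer is trivial. By Claim~\ref{cl:lines}, a member of kind (i) has $\dim\overline Z=4$, and a member of kind (ii) has $\dim\overline Z=6$. In both cases $a=0$, that is, $W\le Z$. The same claim now shows that there is at most one member of each kind.

A member of kind (ii) has dimension $7$, so its presence excludes all members of dimension at most $2$. Then $|\F|\le\qb62+2$, contrary to~\eqref{eq:big2} and~\eqref{eq:six}. So there is just one member outside $\B(W,2)$, of kind (i). Counting by layers,
\[
|\F|\le1+[n]+u+[4][n-2]+1<(q^2+2q+3)u,
\]
which also contradicts~\eqref{eq:big2}.
\end{poc}

Up to duality, two cases remain.

\paragraph{Case 1: $M\le4$.}
If $\F(3)=\varnothing$ and $|\F(4)|=1$, we are done. Otherwise we show that
\begin{equation}\label{eq:23}
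|\F(2)|+|\F(3)|\le(q^2+2q)u+1.
\end{equation}
Every member of $\F(2)$ meets every member of $\F(3)\cup\F(4)$. If $\F(3)=\varnothing$, then $|\F(4)|\ge2$, and Claim~\ref{cl:lines} gives $|\F(2)|\le[3]u+q^6\le(q^2+2q)u+1$. If $|\F(3)|=1$, then $|\F(2)|\le[3]u$. If $|\F(3)|\ge2$, the convexity argument of Claim~\ref{cl:lines}, applied to two $3$-spaces, gives
\[
|\F(2)|\le\max\{[3]^2,\,[2]u+q^4\}\le(q+1+q^{-1})u.
\]
Also $|\F(3)|<(2q+q^{-1})u$ by Claim~\ref{cl:four}, and $3q+1+2q^{-1}\le q^2+2q$. This proves~\eqref{eq:23}.

If $\F(4)=\varnothing$, the other layers contain at most $1+[n]=qu+2$ members. If $\F(4)\ne\varnothing$, then $|\F(1)|\le[4]$, and $|\F(4)|<(q^2+\frac43)u$ by Claim~\ref{cl:four}. Either way,
\[
|\F|\le\bigl(2q^2+2q+\tfrac43\bigr)u+[4]+2<2(q^2+q+1)u,
\]
contrary to~\eqref{eq:big2}.

\paragraph{Case 2: $M\ge5$ and $m\le n-5$.}
Neither $\zero$ nor $V$ belongs to $\F$. Fix $Z\in\F(M)$; it contains all members of $\F(1)\cup\F(2)$. If $\F(1)\ne\varnothing$, then $M=5$, so $|\F(1)|\le[5]<\beta u$.

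Suppose $|\F(2)|>b(6)$. Then $M=6$, and we apply Claim~\ref{cl:lines} inside $Z$. It shows that $\F(3)=\varnothing$, that $|\F(4)|\le1$, and that $\F(2)$ spans $Z$. So $Z$ is the only member of dimension at least $5$, and $|\F|\le\qb62+2$, a contradiction. Hence $|\F(2)|\le b(6)<\beta u$.

By duality, the bounds of Claim~\ref{cl:four} now hold for every layer. Any three layers together therefore have fewer than
\[
\max\bigl\{3(2q+q^{-1}),\ 2(q+2)+q^2+\tfrac43\bigr\}\,u\le\bigl(q^3+q^2+q-\tfrac12\bigr)u
\]
members.

If $\F(k)$ and $\F(k+3)$ are both nonempty, then $1\le k\le n-4$, and the span $U$ of $\F(k)$ lies in every member of $\F(k+3)$. If $\dim U\le k+1$, then $|\F(k)|\le[k+1]$. Otherwise $|\F(k+3)|\le[n-k-2]$. Thus, for every $k$,
\[
\min\{|\F(k)|,|\F(k+3)|\}\le[n-3]<u/4.
\]
All dimensions lie between $m$ and $m+4$. Taking $k=m$ and $k=m+1$, we find two of these five layers with fewer than $u/2$ members in total. Adding the other three contradicts~\eqref{eq:big2}. The proof of Theorem~\ref{thm:B} is complete. \qed

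\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Let $n\ge3t+1$. An $A$-admissible family is either $B$-admissible or contained in a ball $\B(W,t)$ with $W\ne\zero,V$. We first compare these balls.

\begin{lemma}\label{lem:balls}
Among the subspaces $W\neq\zero,V$, the size of $\B(W,t)$ is largest exactly when $\dim W\in\{1,n-1\}$.
\end{lemma}

\begin{proof}
By duality, it suffices to prove $|\B(W',t)|>|\B(W,t)|$ when $W'$ is a hyperplane of $W$ and $\dim W=w+1\le n/2$. Put $v:=n-w-1$, so that $v>w$ and $v\ge t$.

The difference $\Delta(A,W)-\Delta(A,W')$ is $1$ if $A\cap W\le W'$, and $-1$ otherwise. If $J$ has codimension $c$ in $W$, there are $q^{cb}\qb vb$ subspaces $A$ with $A\cap W=J$ and $\dim(A/J)=b$. Also, $W$ has $q^a\qb wa$ subspaces of codimension $a$ that are not contained in $W'$. Counting the two set differences of the balls gives
\[
|\B(W',t)|-|\B(W,t)|=\sum_{a+b=t}q^{ab}(q^b-q^a)\qb wa\qb vb .
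\]
For $a<b$, the terms $(a,b)$ and $(b,a)$ add up to
\[
q^{ab}(q^b-q^a)\left(\qb wa\qb vb-\qb wb\qb va\right).
\]
This is nonnegative: either $b>w$, or we use that $\qb xb/\qb xa$ increases with $x\ge b$. It is positive for $(a,b)=(0,t)$.
\end{proof}

For $X\in\V(1)$, the ball $\B(X,t)$ contains $\zero$ and a $(t+1)$-space, so it is $A$-admissible. In the notation of Section~\ref{sec:B},
\[
|\B(X,t)|=S_{t-1}+u+\qb{n-1}t .
\]
By Theorem~\ref{thm:B} and Lemma~\ref{lem:balls}, it only remains to compare this number with $T$.

If $n\ge3t+2$, then $\qb{n-1}t=u[n-t]/[t]>q^{t+2}u>[t+2]u$. Hence
\[
T\le S_{t-1}+[t+2]u+1<|\B(X,t)|.
\]
If $n=3t+1$ and $t\ge3$, then~\eqref{eq:units} and Lemma~\ref{lem:T} give
\[
|\B(X,t)|<S_{t-2}+(q^{-1}+q^{-t}+q)E<T.
\]
If $n=7$ and $t=2$, then~\eqref{eq:six} and Lemma~\ref{lem:T} give
\[
|\B(X,2)|=(q+1)u+\qb62+2<(q^3+2q+2)u\le(q^3+q^2+q)u<T.
\]
All three comparisons are strict, so the equality cases follow as well. \qed

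\end{document}
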